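\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bL}{\mathbb L}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bT}{\mathbb T}
\newcommand{\bD}{\mathbb D}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\mO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Bp}{\mathrm B_{\mathrm{dR}}^+}
\newcommand{\un}{\mathrm{un}}
\newcommand{\oM}{\overline M}
\newcommand{\oE}{\overline E}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

\title{A short proof of rigidity for $p$-adic local systems}
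\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Zhu proved that a $p$-adic local system on a connected rigid analytic variety which is de Rham at one classical point is de Rham at all of them, with constant Hodge--Tate weights. We give a short proof that uses no period sheaves, no pro-\'etale site and no relative $(\varphi,\Gamma)$-modules. We reduce to two points of a curve at which one toric coordinate takes the value $1$. The theorem then follows from almost purity, Tate's normalized traces and a single application of the contraction principle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $p$-adic Galois representation of a number field is called \emph{geometric} if it is ramified at only finitely many places and is de Rham at the places above $p$. Liu and Zhu discovered that in a local system this property spreads from one stalk to all the others.

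\begin{thm}[{\cite[Theorem 1.1]{LZ}}]\label{T: global}
Let $\bL$ be an \'etale $\bQ_p$-local system on a connected algebraic variety $X$ over a number field. Among the representations $\bL_{\bar x}$, with $x$ a closed point of $X$, either all or none are geometric.
\end{thm}

This rests on a local statement, the rigidity theorem of \cite{LZ}, and our purpose is to give a short proof of the latter. Fix a finite extension $k$ of $\bQ_p$.

\begin{thm}[{\cite[Theorem 1.3]{LZ}}]\label{T: main}
Let $\bL$ be an \'etale $\bQ_p$-local system on a connected rigid analytic variety $X$ over $k$. Then $\dim_{k(x)}D_\dR(\bL_{\bar x})$ is independent of the classical point $x\in X$. In particular, if one of the representations $\bL_{\bar x}$ is de Rham, then all are. In that case they share the same multiset of Hodge--Tate weights.
\end{thm}

\begin{rmk}
The variety $X$ need not be smooth or quasi-compact. The constancy of the dimension is not stated in \cite[Theorem 1.3]{LZ}, but it follows from \cite[Theorem 3.9]{LZ}. We use no result of \cite{LZ}. We also do not construct its Simpson and Riemann--Hilbert functors or reprove its theorems about them. Our point is that Theorem \ref{T: main} does not need them.
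\end{rmk}

\begin{rmk}
The proof in \cite{LZ} starts with resolution of singularities. It then builds a Simpson functor from the pro-\'etale sheaf $\mO\mathbb B_\dR$ and the decompletion of relative $(\varphi,\Gamma)$-modules in \cite{KL2}, and deforms it to a functor with values in vector bundles over $\mO_X\hat\otimes\mathrm B_\dR$. Galois cohomology gives the bundles $D^0_\dR$ and $D^1_\dR$. At each stage compatibility with pullback has to be proved, and the weights are controlled by the degeneration of a spectral sequence.

Diao, Lan, Liu and Zhu \cite[Appendix A]{DLLZ} later replaced the use of \cite{KL2} by a formalism of decompletion systems. A further decompletion in the cyclotomic direction is carried out in \cite{Sh,Pe,GMW} and is used in \cite{GW} to characterize de Rham local systems. Decompletion is recast in terms of analytic stacks in \cite{ALRS}. All of these works prove much more than we do. As far as we know, every existing route to Theorem \ref{T: main} passes through a sheaf-theoretic correspondence of this kind.
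\end{rmk}

Here is the argument. By a theorem of de Jong we may assume that $X=\Spa(A,A^\circ)$ is a smooth curve. An elementary change of coordinate then reduces us to comparing two points $x,y$ at which a toric coordinate $T$ equals $1$. Adjoining the $p$-power roots of unity and of $T$ gives a perfectoid algebra $R$, with a Kummer automorphism $\gamma$ and a cyclotomic automorphism $\sigma$. Almost purity attaches to $\bL$ a module $M$ over $\Bp(R)$. Since $T(x)=T(y)=1$, both points have lifts to $R$ which are compatible with $\sigma$, so $M$ can simply be evaluated at them. We consider
\[
Q^{[a,b]}=\text{the $\sigma$-coinvariants of the $\gamma$-unipotent part of }t^aM/t^{b+1}M .
\]
This is a finite $A$-module. Coinvariants commute with passage to fibers, and for $a\ll0\ll b$ the fiber at $x$ has dimension $\dim D_\dR(\bL_{\bar x})$. The operator $t^{-1}\log\gamma$ shows that there is no torsion at $x$. Hence this dimension is the generic rank, and the same holds at $y$. The statement on weights follows by semicontinuity.

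\begin{rmk}
Much of this is borrowed. The overall strategy, to find a coherent module with a connection whose fibers measure de Rham periods, is that of \cite{LZ}, and $Q^{[a,b]}$ is modeled on their $D^1_\dR$. Proposition \ref{P: unipotent} is a weak form of \cite[Proposition 2.8]{LZ}. We prove it by Sen's method \cite{Sen}, followed by the argument of \cite[\S2.4]{LZ}. That argument adapts Grothendieck's proof of the monodromy theorem, and similar nilpotence results occur in \cite{Br,Ts}. Lemmas \ref{L: Tate} and \ref{L: descent} are standard Tate--Sen arguments (cf.\ \cite{BC} and \cite[Lemma 3.10]{LZ}). Connections obtained from the logarithm of the Kummer action appear in \cite{AB,GMW}.

The savings come from two sources. The first is the choice of coordinate in Lemma \ref{L: chart}. At a general point one has to compare $T$ with $[T^\flat]$, which is what $\mO\mathbb B_\dR$ is for, whereas at our two points both equal $1$. The second is that we use only cokernels, and only on finite truncations. No base change theorem is then required, the cyclotomic action need not be decompleted, and the Kummer action is decompleted only modulo $t$.
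\end{rmk}

Section \ref{S: reduction} contains the reduction to curves and Section \ref{S: curve} treats that case. Theorem \ref{T: global} is deduced in Section \ref{S: application}.

\medskip

\noindent\textbf{Notations and conventions.}
Let $C$ be the completion of an algebraic closure $\bar k$ of $k$, and let $G_k=\Gal(\bar k/k)$. Put $k_n=k(\mu_{p^n})$, $k_\infty=\bigcup k_n$ and $\Gamma_k=\Gal(k_\infty/k)$, and let $K$ be the completion of $k_\infty$. The cyclotomic character is $\chi$, and $W(j)$ denotes $W$ with its Galois action multiplied by $\chi^j$. Choose a compatible system $\epsilon=(\zeta_{p^n})_n$ of primitive roots of unity. Put $t=\log[\epsilon]$ and $\zeta^{i/p^n}=\zeta_{p^n}^i$. For a Banach $k$-algebra $A$, the algebra $A_K=A\hat\otimes_kK$ carries the tensor product norm. Vectors and matrices carry the maximum norm.

Rigid varieties are viewed as adic spaces. A $\bQ_p$-local system is \'etale locally of the form $\Lambda[1/p]$ with $\Lambda$ a $\bZ_p$-local system. Let $\bD$ be the closed unit disc and $\bT\subset\bD$ the unit circle. A \emph{toric chart} on an affinoid curve is a map to $\bT$ which is a composite of rational embeddings and finite \'etale maps. Smooth curves have toric charts locally \cite[Lemma 5.2]{Sch2}.

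If $\bL$ has rank $r$ and $x$ is a classical point, we put
\[
d(x)=\dim_{k(x)}D_\dR(\bL_{\bar x}),\qquad h_j(x)=\dim_{k(x)}(\bL_{\bar x}\otimes C(j))^{G_{k(x)}}\quad(j\in\bZ).
\]
These numbers do not change under finite extension of $k(x)$, and $\sum_jh_j(x)\le r$; see \cite{Fo}. The stalk is de Rham when $d(x)=r$, and the $h_j(x)$ are then the multiplicities of its Hodge--Tate weights.

\section{Reduction to curves}\label{S: reduction}

\subsection{Statement of the theorem}
For classical points $x,y$, write $x\sim y$ if $d(x)=d(y)$ and if, in case this number is $r$, also $h_j(x)=h_j(y)$ for all $j$. This is an equivalence relation, and Theorem \ref{T: main} says that it has a single class. We will prove the following special case in Section \ref{S: curve}.

\begin{thm}\label{T: curve}
Let $X=\Spa(A,A^\circ)$ be a connected affinoid curve over $k$ with a toric chart $T$. Let $\bL=\Lambda[1/p]$, where $\Lambda$ is a $\bZ_p$-local system of rank $r$ such that $\Lambda/p^2$ is constant. If $x,y\in X(k)$ satisfy $T(x)=T(y)=1$, then $x\sim y$.
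\end{thm}

The condition on $T$ can be arranged whenever the two points are far apart.

\begin{lem}\label{L: chart}
Assume that $\zeta_p\in k$. Let $f$ be a toric chart on an affinoid curve $X$, and let $x,y\in X(k)$ satisfy $|f(y)-f(x)|=\sup_X|f-f(x)|$. Then
\[
T=\Bigl(1+(\zeta_p-1)\,\frac{f-f(x)}{f(y)-f(x)}\Bigr)^p
\]
is a toric chart with $T(x)=T(y)=1$.
\end{lem}

\begin{proof}
The supremum is nonzero because $f$ is \'etale. The map $w\mapsto f(x)+(f(y)-f(x))w$ is a rational embedding $\bD\to\bD$ whose image contains $f(X)$. The base change of $f\colon X\to\bT\subset\bD$ along it is the map $X\to\bD$ given by the fraction in the formula. This map is therefore a composite of rational embeddings and finite \'etale maps. To obtain $T$, compose it with the rational embedding $\bD\to\bT$, $w\mapsto1+(\zeta_p-1)w$, and then with the finite \'etale map $\bT\to\bT$, $w\mapsto w^p$.
\end{proof}

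\subsection{Proof of Theorem \ref{T: main}}
Assume Theorem \ref{T: curve}. The functions $d$ and $h_j$ are compatible with pullback along any morphism, including a finite extension of $k$.

De Jong's theorem \cite[Theorem 6.1.1]{dJ} says that two classical points of a connected rigid variety over $k$ are the ends of a finite sequence of classical points in which any two consecutive ones lie in the image of a connected affinoid curve. It is stated there for quasi-compact varieties, and the general case follows by using a chain of connected affinoid opens; see also \cite[Proposition A.2]{ALY}. After normalizing the irreducible components of these curves, we may assume that $X$ is a smooth connected curve.

Now $X$ has an \'etale covering by connected affinoids, each of which has a toric chart and carries a lattice $\Lambda$ in $\bL$ with $\Lambda/p^2$ constant. Their images are open, and a classical point of an image lifts to a classical point. Two images that meet have a classical point in common. Since $X$ is connected, we may replace it by one of these affinoids. Let $f$ be its chart.

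Let $x,y$ be classical points. After extending $k$, choosing a connected component and lifting $x,y$ to it, we have $\zeta_p\in k$ and $x,y\in X(k)$. Since $X$ has a rational point, it stays connected under further finite extensions. By the maximum modulus principle, $|f-f(x)|$ attains its supremum $\lambda$ at a classical point $z$, which we may assume rational.

If $|f(y)-f(x)|=\lambda$, then Lemma \ref{L: chart} and Theorem \ref{T: curve} give $x\sim y$. Otherwise
\[
|f(z)-f(y)|=\lambda=\sup_X|f-f(y)|,
\]
so they give $x\sim z$ and $y\sim z$. \qed

\section{Rigidity on a curve}\label{S: curve}

\subsection{Preliminaries}
We rely on three general facts.

\begin{enumerate}
\item[(F1)] \emph{Normalized traces} (\cite[\S3.1]{Ta}, \cite[Proposition 4.1.1]{BC}). There is a constant $c\ge1$ such that the following holds for all large $n$ and every topological generator $\sigma$ of $\Gal(k_\infty/k_n)$. The normalized trace $\tau_n\colon K\to k_n$ is a $k_n$-linear projection of norm at most $c$ commuting with $\sigma$, and on $\ker\tau_n$ the operator $\sigma-1$ has an inverse of norm at most $c$.

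\item[(F2)] \emph{Almost purity} (\cite[Theorems 6.3 and 7.9]{Sch1}; see also \cite{KL1}). Rational localizations and finite \'etale extensions of a perfectoid $K$-algebra $R$ are perfectoid. If $R'/R$ is finite \'etale and Galois, the trace $R'^\circ\to R^\circ$ is almost surjective. In particular, $R'$ has an element of trace $1$ and spectral norm at most $|p|^{-1}$.

\item[(F3)] \emph{Fontaine's construction} (\cite{Fo}, \cite[\S6]{Sch2}). For a perfectoid $K$-algebra $S$, let $\Bp(S)$ be the completion of $W(S^{\flat\circ})[1/p]$ along the kernel of its map $\theta$ to $S$. This ring is functorial in $S$, $t$-adically complete and without $t$-torsion, and $\Bp(S)/t=S$. The quotients $\Bp(S)/t^m$ are $\bQ_p$-Banach algebras, and $t^m\colon S\to\Bp(S)/t^{m+1}$ is a closed embedding. A continuous action of a profinite group on $S$ induces continuous actions on these quotients. We write $\Bp=\Bp(C)$.
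\end{enumerate}

\begin{lem}\label{L: Tate}
Let $A$ be a Banach $k$-algebra and $F$ a finite free $A_K$-module with a continuous semilinear action of $\Gamma_k$. Let $n$ be large and let $\sigma$ be a topological generator of $\Gal(k_\infty/k_n)$.
\begin{enumerate}
\item[(i)] We have $A_K^\sigma=A\otimes_kk_n$, and $\sigma-1$ is bijective on $A_K(j)$ for all $j\neq0$.
\item[(ii)] For all $j\in\bZ$, the cokernel of $\sigma-1$ on $F(j)$ is a finite $A$-module. If $A=k$, the kernel and the cokernel have the same dimension.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $A_K=(A\otimes k_n)\oplus(A\hat\otimes\ker\tau_n)$. On the first summand, $\chi(\sigma)^j\sigma-1$ is the scalar $\chi(\sigma)^j-1$, which vanishes only for $j=0$. On the second it is invertible, because it differs from $\sigma-1$ by an operator of norm at most $|p|^n<c^{-1}$.

(ii) Identify $F$ with $A_K^l$. Then $\sigma$ acts on $F(j)$ by $v\mapsto U_j\sigma(v)$, where $U_j=\chi(\sigma)^jU_0$ is a matrix. For large $n$ we have $|U_j-1|<c^{-2}$ for all $j$ at once. By (F1), the coordinatewise operator $\sigma-1+\tau_n$ has an inverse of norm at most $c^2$. Hence $u=U_j\sigma-1+\tau_n$ is invertible.

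The operator we are studying is $u-\tau_n$. Every vector has the form $u(v)$, and is congruent to $\tau_n(v)$ modulo the image of $u-\tau_n$. So the cokernel is a quotient of $(A\otimes k_n)^l$. If $A=k$, then $u-\tau_n$ differs from an invertible operator by one of finite rank, and so has index zero.
\end{proof}

From now on we are in the situation of Theorem \ref{T: curve}. In particular $A$ is a Dedekind domain, and we give it the supremum norm. Put
\begin{equation}\label{E: R}
R=A\hat\otimes_{k\langle T^{\pm1}\rangle}K\langle T^{\pm1/p^\infty}\rangle=\widehat\bigoplus_{\alpha\in\bZ[1/p]\cap[0,1)}A_KT^\alpha .
\end{equation}
Since $T$ is a toric chart, $R$ is perfectoid by (F2). Let $\Gamma_k$ act on $R$ through $K$, fixing $A$ and all $T^\alpha$. Let $\gamma$ be the $A_K$-linear automorphism with $\gamma(T^\alpha)=\zeta^\alpha T^\alpha$. Together they define a continuous action of
\[
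\Gamma=\gamma^{\bZ_p}\rtimes\Gamma_k,\qquad \sigma\gamma\sigma^{-1}=\gamma^{\chi(\sigma)}\quad(\sigma\in\Gamma_k).
\]

Put $G_m=1+p^m\Mat_r(\bZ_p)$ and $G=G_2$, and fix a basis of $\Lambda/p^2$. For $m\ge2$, the bases of $\Lambda/p^m$ lifting it form a finite \'etale $G/G_m$-torsor over $X$. Let $A_m$ be its ring of functions. By (F2) the rings $S_m=R\otimes_AA_m$ are perfectoid, and so is the completion $S$ of their union for the spectral norm. The group $G\times\Gamma$ acts continuously and isometrically on $S$.

On column vectors with entries in $S$ or $\Bp(S)$, let $\Gamma$ act coordinatewise and let $g\in G$ act by $g*v=g\cdot g(v)$, the dot being matrix multiplication. Define
\[
B=\Bp(R),\qquad M=(\Bp(S)^r)^G,\qquad \oM=M/tM .
\]
Thus $M$ is a $B$-module without $t$-torsion, with a semilinear action of $\Gamma$.

\begin{lem}\label{L: descent}
We have $\oM=(S^r)^G$. This is a free $R$-module, with a basis which is also an $S$-basis of $S^r$.
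\end{lem}

\begin{proof}
We claim that every continuous cocycle $\eta\colon G\to S^r$ is the coboundary of a vector of norm at most $|p|^{-1}|\eta|$, where $|\eta|=\sup_g|\eta_g|$. Choose $m$ with $|\eta_g|\le|p|^2|\eta|$ for $g\in G_m$. Choose $\beta\in S_m$ of trace $1$ over $R$ with $|\beta|\le|p|^{-1}$. Put $v=-\sum_hh(\beta)\eta_h$, where $h$ runs over a set of representatives of $G/G_m$. The cocycle identity gives
\[
\eta_g-(g*v-v)=\sum_hgh(\beta)\,\eta_{gh}-\sum_hh(\beta)\,\eta_h .
\]
The elements $gh$ form another set of representatives, and $\eta_{hg'}-\eta_h=h*\eta_{g'}$ for $g'\in G_m$. So the right side has norm at most $|p||\eta|$. Repeating this step and summing the vectors $v$ proves the claim.

Next, $S^G=R$. Indeed, let $s\in S^G$ and $s'\in S_m$, and take $\beta\in S_m$ as above. Then $\sum_hh(\beta s')$ lies in $R$ and is within $|p|^{-1}|s-s'|$ of $s$, and $R$ is closed in $S$.

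The coboundary of the $i$th standard basis vector of $S^r$ has norm at most $|p|^2$. By the claim, this vector is within $|p|$ of an invariant vector $e_i$. The $e_i$ form a basis of $S^r$, hence an $R$-basis of $(S^r)^G$.

Finally, let $v\in(\Bp(S)/t^{m+1})^r$ be invariant modulo $t^m$. Then $g\mapsto t^{-m}(g*v-v)$ is a continuous cocycle with values in $S^r$. By the claim, $v$ can be made invariant without changing it modulo $t^m$. Hence $M\to(S^r)^G$ is onto. Its kernel is $tM$, since $t$ is an invariant non-zero-divisor.
\end{proof}

Since $T(x)=1$, evaluation at $x$ extends to a $\Gamma_k$-equivariant homomorphism of $K$-algebras
\[
\ev_x\colon R\to K,\qquad T^\alpha\mapsto1 .
\]
This is the only use of the hypothesis on $T(x)$. Everything we say about $x$ applies equally to $y$. Put
\[
H=\Gal(\bar k/k_\infty),\qquad M_x=(\bL_{\bar x}\otimes\Bp)^H,\qquad\oM_x=M_x/tM_x .
\]

\begin{lem}\label{L: evaluation}
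We have $\oM_x=(\bL_{\bar x}\otimes C)^H$, and this space has dimension $r$ over $K$. There is a $\Gamma_k$-equivariant map $M\to M_x$, semilinear over $\Bp(\ev_x)$, which is surjective modulo $t$.
\end{lem}

\begin{proof}
Choose a basis of $\Lambda_{\bar x}$ lifting the fixed basis modulo $p^2$, and let $\rho\colon G_k\to G$ give the Galois action in this basis. The basis is a compatible system of $\bar k$-points of our torsors above $x$. So it extends $\ev_x$ to a continuous homomorphism $s\colon S\to C$. For $\delta\in G_k$ with image $\bar\delta\in\Gamma_k$, we have $\delta\circ s=s\circ(\rho(\delta),\bar\delta)$. Writing $s$ also for $\Bp(s)$, we get for $v\in M$
\[
\rho(\delta)\cdot\delta(s(v))=s(\rho(\delta)*\bar\delta v)=s(\bar\delta v).
\]
Thus $s\colon M\to(\Bp)^r=\bL_{\bar x}\otimes\Bp$ is $G_k$-equivariant, and in particular it lands in $M_x$.

The basis of $\oM$ in Lemma \ref{L: descent} maps to an $H$-invariant $C$-basis of $\bL_{\bar x}\otimes C$. As $C^H=K$, this is a $K$-basis of $(\bL_{\bar x}\otimes C)^H$. So the composite $\oM\to\oM_x\hookrightarrow(\bL_{\bar x}\otimes C)^H$ is onto, which proves the remaining assertions.
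\end{proof}

\subsection{Proof of Theorem \ref{T: curve}}
Let $W$ be a $\Gamma$-stable subspace of a continuous Banach representation of $\Gamma$. Call $v\in W$ \emph{unipotent} if it is killed by a power of $\gamma-1$. By continuity, this means that $s\mapsto\gamma^sv$ is a polynomial function on $\bZ_p$. Let $Nv=(\log\gamma)v$ be the derivative of this polynomial at $0$. The unipotent vectors form a $\Gamma$-stable subspace $W^\un$, products of unipotent vectors are unipotent, and
\begin{equation}\label{E: N}
N(fv)=fN(v)+N(f)v,\qquad\sigma N\sigma^{-1}=\chi(\sigma)N\quad(\sigma\in\Gamma_k).
\end{equation}
For instance, \eqref{E: R} shows that $R^\un=A_K$. The next statement will be proved in \S\ref{S: unipotent}.

\begin{prop}\label{P: unipotent}
Let $\oM$ be any free $R$-module of rank $r$ with a continuous semilinear action of $\Gamma$, and let $\oE=\oM^\un$.
\begin{enumerate}
\item[(i)] The operator $\gamma-1$ is bijective on $\oM/\oE$, and $\oE$ generates $\oM$ over $R$.
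\item[(ii)] For some $n$, the $A_K$-module $\oE^{\oplus p^n}$ is $\Gamma_k$-equivariantly isomorphic to a free module $F$ of rank $rp^n$ with a continuous semilinear action of $\Gamma_k$.
\end{enumerate}
\end{prop}

We apply this to $\oM=M/tM$. Replacing $k$ by a finite extension inside $k_\infty$ keeps $X$ connected and does not change $R$, $M$, $M_x$ or $M_y$. So we may assume that $\Gamma_k$ has a topological generator $\sigma$ for which the conclusions of Lemma \ref{L: Tate} hold, with $k_n=k$, for the three modules $F$, $\oM_x$ and $\oM_y$. For integers $a\le b$ put
\[
E^{[a,b]}=(t^aM/t^{b+1}M)^\un,\qquad Q^{[a,b]}=E^{[a,b]}/(\sigma-1)E^{[a,b]},\qquad Q^j=Q^{[j,j]} .
\]
Note that $E^{[j,j]}=\oE(j)$.

\begin{lem}\label{L: exact}
\begin{enumerate}
\item[(i)] For $a\le e<b$, the sequence $0\to E^{[e+1,b]}\to E^{[a,b]}\to E^{[a,e]}\to0$ is exact.
\item[(ii)] For $m\ge1$, reduction modulo $t$ is a ring isomorphism $((B/t^m)^\un)^\sigma\simeq A$. The inverses define a homomorphism $\iota\colon A\to B$, and $\iota(T)=[T^\flat]$, where $T^\flat=(T^{1/p^n})_n$.
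\end{enumerate}
\end{lem}

\begin{proof}
(i) Left exactness is clear. For surjectivity we may assume that $e=b-1$. Let $v\in t^aM/t^{b+1}M$ lift an element of $E^{[a,b-1]}$, so that $(\gamma-1)^lv\in\oM(b)$ for some $l$. By Proposition \ref{P: unipotent}(i), there is $v'\in\oM(b)$ with $(\gamma-1)^l(v-v')\in\oE(b)$. Then $v-v'$ is a unipotent lift.

(ii) The same argument applies to $B$. So the ring $(B/t^m)^\un$ has a filtration with graded pieces $A_K(j)$ for $0\le j<m$, and Lemma \ref{L: Tate}(i) gives the isomorphism. The element $[T^\flat]$ lifts $T$ and is fixed by $\sigma$. It is unipotent modulo $t^m$ because $\gamma[T^\flat]=\exp(t)[T^\flat]$.
\end{proof}

Through $\iota$, each $E^{[a,b]}$ is an $A$-module on which $\sigma$ acts linearly. On $\oE(j)$ this is the given action of $A$. We obtain exact sequences of $A$-modules
\begin{equation}\label{E: Q}
Q^{[e+1,b]}\to Q^{[a,b]}\to Q^{[a,e]}\to0 .
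\end{equation}
Each $Q^j$ is a finite $A$-module, by Proposition \ref{P: unipotent}(ii) and Lemma \ref{L: Tate}(ii). Hence so is each $Q^{[a,b]}$.

Let $\fm\subset A$ be the maximal ideal of $x$. Fix $w>0$ such that $h_j(x)=h_j(y)=0$ whenever $|j|\ge w$.

\begin{lem}\label{L: fiber}
We have $\dim_kQ^j/\fm Q^j=h_j(x)$ for all $j$, and $\dim_kQ^{[a,w]}/\fm Q^{[a,w]}=d(x)$ for all $a\le-w$.
\end{lem}

\begin{proof}
For $f\in A$, the image of $\iota(f)$ in $\Bp$ under $\ev_x$ is fixed by $G_k$. It therefore lies in $k$, and it equals its reduction $f(x)$. So Lemma \ref{L: evaluation} gives $k$-linear $\sigma$-equivariant maps
\begin{equation}\label{E: fiber}
E^{[a,b]}/\fm E^{[a,b]}\to t^aM_x/t^{b+1}M_x .
\end{equation}
We claim that they are bijective. If $a=b$, the map is onto because $\oE$ generates $\oM$. Both sides then have dimension $r$ over $A_K/\fm A_K=K$, by Proposition \ref{P: unipotent}(ii) and Lemma \ref{L: evaluation}. The general case follows by induction on $b-a$ and a diagram chase, since the sources form right exact sequences and the targets form short exact sequences.

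Thus $Q^{[a,b]}/\fm Q^{[a,b]}$ is the cokernel of $\sigma-1$ on $t^aM_x/t^{b+1}M_x$. This operator has index zero, as it does on each graded piece $\oM_x(j)$ by Lemma \ref{L: Tate}(ii). Hence
\[
\dim_kQ^{[a,b]}/\fm Q^{[a,b]}=\dim_k(t^aM_x/t^{b+1}M_x)^\sigma .
\]
For $a=b=j$ this is $h_j(x)$. In particular $\sigma-1$ is bijective on $\oM_x(j)$ for $|j|\ge w$. It is therefore bijective on the $t$-adically complete module $t^{w+1}M_x$, and on $M_x[1/t]/t^aM_x$ for $a\le-w$. We conclude that
\[
(t^aM_x/t^{w+1}M_x)^\sigma=(t^aM_x)^\sigma=M_x[1/t]^\sigma=D_\dR(\bL_{\bar x}).\qedhere
\]
\end{proof}

\begin{lem}\label{L: free}
For $a\ll0$, the localization $Q^{[a,w]}_\fm$ is a free $A_\fm$-module.
\end{lem}

\begin{proof}
There are two maps $E^{[a,w]}\to E^{[a-1,w-1]}$, namely the map $i$ induced by the inclusion $t^aM\subset t^{a-1}M$, and $\nabla=t^{-1}N$. By \eqref{E: N} and $\sigma(t)=\chi(\sigma)t$, both commute with $\sigma$. So they induce $\bQ_p$-linear maps
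\[
i,\nabla\colon Q^{[a,w]}\to Q^{[a-1,w-1]} .
\]
Let $f\in A$. Since $\gamma$ fixes $f$, the element $N\iota(f)$ of $B=\varprojlim B/t^m$ is divisible by $t$. The quotient is fixed by $\sigma$ and unipotent modulo every power of $t$, so it equals $\iota(\partial f)$ for some $\partial f\in A$. From \eqref{E: N} and $\gamma[T^\flat]=\exp(t)[T^\flat]$ we get
\begin{equation}\label{E: Leibniz}
\nabla(fv)=f\nabla(v)+\partial f\cdot i(v),\qquad\partial T=T .
\end{equation}

After localization, $i$ factors as
\[
Q^{[a,w]}_\fm\to Q^{[a,w-1]}_\fm\to Q^{[a-1,w-1]}_\fm .
\]
By Lemma \ref{L: fiber} and Nakayama's lemma, $Q^j_\fm=0$ for $|j|\ge w$. So for $a\le-w$, \eqref{E: Q} shows that the first arrow is bijective and the second is surjective. As $a$ decreases, the second arrows form a sequence of surjections between noetherian modules, so they are eventually bijective. Hence $i$ is bijective at $\fm$ for $a\ll0$.

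For such $a$, let $P$ be the $\fm$-power torsion submodule of $Q^{[a,w]}$. It is also the torsion submodule of $Q^{[a,w]}_\fm$, and it has finite dimension over $\bQ_p$. By \eqref{E: Leibniz}, $fv=0$ implies $f^2\nabla v=0$. So $\nabla$ preserves $\fm$-power torsion, and $D=i^{-1}\nabla$ is a $\bQ_p$-linear endomorphism of $P$. Again by \eqref{E: Leibniz}, it satisfies
\[
T^{-1}DT=D+1 .
\]
Taking traces gives $\dim_{\bQ_p}P=0$. As $A_\fm$ is a discrete valuation ring, the lemma follows.
\end{proof}

We can now finish the proof. Write $\rk$ for the generic rank of a finite $A$-module. Choose $a\le-w$ such that Lemma \ref{L: free} holds at both $x$ and $y$. By Lemma \ref{L: fiber},
\[
d(x)=\rk Q^{[a,w]}=d(y).
\]
Suppose that this number is $r$. The generic rank is at most the dimension of any fiber, so \eqref{E: Q} and Lemma \ref{L: fiber} give
\[
r=\rk Q^{[a,w]}\le\sum_{j=a}^w\rk Q^j\le\sum_{j=a}^wh_j(x)\le r .
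\]
Hence $h_j(x)=\rk Q^j$ for $a\le j\le w$, and likewise $h_j(y)=\rk Q^j$. For all other $j$, both $h_j(x)$ and $h_j(y)$ vanish. Thus $x\sim y$. \qed

\subsection{Proof of Proposition \ref{P: unipotent}}\label{S: unipotent}
Here we give $R$ the norm $|\sum f_\alpha T^\alpha|=\max|f_\alpha|$ coming from \eqref{E: R}. It is submultiplicative and $\Gamma$-invariant. Write $R=R_n\oplus R_n'$, where the subring $R_n=A_K[T^{1/p^n}]$ collects the terms with $p^n\alpha\in\bZ$ and the $R_n$-module $R'_n$ collects the others.

Put $\gamma_n=\gamma^{p^n}$. It acts trivially on $R_n$. Every $p$-power root of unity $\xi\ne1$ satisfies $|\xi-1|\ge|p|$, so
\begin{equation}\label{E: bound}
\gamma_n-1\text{ has an inverse of norm at most }|p|^{-1}\text{ on }R_n' .
\end{equation}

\emph{Step 1: a good basis.} Fix a basis of $\oM$. By continuity, there is an $n$ for which the matrix $1+U$ of $\gamma_n$ satisfies $|U|\le|p|^3$. We look for $Y\in\Mat_r(R_n')$ and $Z\in\Mat_r(R_n)$, both of norm at most $|p|^2$, with
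\[
(1+Y)^{-1}(1+U)(1+\gamma_nY)=1+Z .
\]
This equation can be rewritten as
\[
Z+(1-\gamma_n)Y=U+U\gamma_n(Y)-YZ .
\]
By \eqref{E: bound}, the left side is a linear bijection from pairs $(Y,Z)$ to $\Mat_r(R)$, whose inverse has norm at most $|p|^{-1}$. On the ball $|Y|,|Z|\le|p|^2$, the right side is bounded by $|p|^3$ and has Lipschitz constant at most $|p|^2$. So the contraction principle gives a solution.

Change the basis by $1+Y$, and use the new basis to write $\oM=R^r=F\oplus F'$ with $F=R_n^r$ and $F'=(R_n')^r$. Now $\gamma_n$ acts by $v\mapsto(1+Z)\gamma_n(v)$, and it preserves both summands. On $F$, the operator $\gamma_n-1$ has norm at most $|p|^2$. On $F'$ it has an inverse of norm at most $|p|^{-1}$, by \eqref{E: bound} and $|Z|\le|p|^2$. Consequently
\begin{equation}\label{E: F}
F=\{v\in\oM\mid p^{-m}(\gamma_n-1)^mv\to0\text{ as }m\to\infty\}.
\end{equation}

\emph{Step 2: unipotence.} Let $g\in\Gamma$. Then $(\gamma_n-1)^mg=g(\gamma_n^s-1)^m$ for some $s\in\bZ_p^\times$. On $F$, the operator $\gamma_n^s-1$ has norm at most $|p|^2$; this is clear for positive integers $s$ and follows in general by continuity. So \eqref{E: F} shows that $F$ is stable under $\Gamma$.

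The module $F$ is free of rank $rp^n$ over $A_K$. The series $\Theta=\log\gamma_n$ converges to an $A_K$-linear endomorphism of $F$, with $\exp\Theta=\gamma_n$. For every $\sigma\in\Gamma_k$ we have $\sigma\Theta\sigma^{-1}=\chi(\sigma)\Theta$, and therefore
\[
\sigma(\tr\Theta^j)=\chi(\sigma)^j\tr\Theta^j .
\]
By Lemma \ref{L: Tate}(i), $\tr\Theta^j=0$ for all $j\ge1$. Newton's identities and the Cayley--Hamilton theorem show that $\Theta$ is nilpotent. So $\gamma_n$ is unipotent on $F$.

\emph{Step 3: eigenspaces.} It follows that $F=\bigoplus_{0\le i<p^n}F_i$, where $F_i$ is the generalized eigenspace of $\gamma$ for the eigenvalue $\zeta_{p^n}^i$. The operator $\gamma-1$ is bijective on $F_i$ for $i\ne0$. It is also bijective on $\oM/F$, because it divides $\gamma_n-1$. Hence $\oE=F_0$, and $\gamma-1$ is bijective on $\oM/\oE$.

Multiplication by the unit $T^{i/p^n}$ of $R_n$ maps $F_0$ onto $F_i$ and commutes with $\Gamma_k$. Therefore
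\[
F=\bigoplus_{0\le i<p^n}T^{i/p^n}\oE\simeq\oE^{\oplus p^n}.
\]
Since $F$ generates $\oM$ over $R$, so does $\oE$. \qed

\section{Application to number fields}\label{S: application}

It remains to deduce Theorem \ref{T: global}. Away from $p$ we use tameness and purity, as in \cite[Proposition 4.1]{LZ}.

Let $L$ be the ground field. A representation is geometric if and only if its restriction to an open subgroup is. Any two closed points of $X$ are joined by a chain of irreducible curves, so after normalizing we may assume that $X$ is a smooth connected curve. Then $\bL$ has a lattice $\Lambda$. After passing to a connected finite \'etale cover and extending $L$, we may assume that $\Lambda/p$ is constant, that $X$ is geometrically connected, and that the two points $x,y$ to be compared are rational. Suppose that $\bL_{\bar x}$ is geometric.

For a place $v$ above $p$, the analytification of $X_{L_v}$ is connected. So $\bL_{\bar y}$ is de Rham at $v$ by Theorem \ref{T: main}.

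For all but finitely many places $v\nmid p$, the representation $\bL_{\bar x}$ is unramified at $v$, and $X$ has a smooth model $\fX$ over the strict henselization $\mO$ of $\mO_L$ at $v$ such that the special fiber $\fX_0$ is connected and $x,y$ extend to sections. Fix such a $v$ and a uniformizer $\pi$ of $\mO$.

View $\Lambda/p^m$ as a finite \'etale cover of the generic fiber of $\fX$. Its monodromy group is a $p$-group, say of order $e$, so it is tamely ramified along $\fX_0$. Put $\mO'=\mO[\pi^{1/e}]$. By Abhyankar's lemma and purity of the branch locus \cite[X.3]{SGA}, the cover extends uniquely to a finite \'etale cover $\fY$ of $\fX_{\mO'}$.

The inertia group at $v$ acts compatibly on $\fY$ and $\fX_{\mO'}$, and it acts trivially on $\fX_0$. So it acts by automorphisms of the cover $\fY_0\to\fX_0$. The fibers of this cover over the reductions of $x$ and $y$ are equivariantly identified with $\Lambda_{\bar x}/p^m$ and $\Lambda_{\bar y}/p^m$. The action is trivial on the first fiber. Since $\fX_0$ is connected, it is trivial on all of $\fY_0$, and hence on the second fiber. As $m$ is arbitrary, $\bL_{\bar y}$ is unramified at $v$. \qed

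\begin{thebibliography}{ALRS}

\bibitem[ALY]{ALY} P. Achinger, M. Lara and A. Youcis, \emph{Geometric arcs and fundamental groups of rigid spaces}, arXiv:2105.05184.

\bibitem[AB]{AB} F. Andreatta and O. Brinon, \emph{$\mathrm B_{\mathrm{dR}}$-repr\'esentations dans le cas relatif}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010).

\bibitem[ALRS]{ALRS} J. Ansch\"utz, A.-C. Le Bras, J. E. Rodr\'iguez Camargo and P. Scholze, \emph{Rational analytic prismatization}, arXiv:2610.27918.

\bibitem[BC]{BC} L. Berger and P. Colmez, \emph{Familles de repr\'esentations de de Rham et monodromie $p$-adique}, Ast\'erisque 319 (2008).

\bibitem[Br]{Br} O. Brinon, \emph{Une g\'en\'eralisation de la th\'eorie de Sen}, Math. Ann. 327 (2003).

\bibitem[dJ]{dJ} A. J. de Jong, \emph{Crystalline Dieudonn\'e module theory via formal and rigid geometry}, Publ. Math. IH\'ES 82 (1995).

\bibitem[DLLZ]{DLLZ} H. Diao, K.-W. Lan, R. Liu and X. Zhu, \emph{Logarithmic Riemann--Hilbert correspondences for rigid varieties}, J. Amer. Math. Soc. 36 (2023).

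\bibitem[Fo]{Fo} J.-M. Fontaine, \emph{Le corps des p\'eriodes $p$-adiques} and \emph{Repr\'esentations $p$-adiques semi-stables}, Ast\'erisque 223 (1994).

\bibitem[GMW]{GMW} H. Gao, Y. Min and Y. Wang, \emph{Prismatic crystals and $p$-adic Riemann--Hilbert correspondence}, arXiv:2411.18780.

\bibitem[GW]{GW} H. Gao and Y. Wang, \emph{Strongly Hodge--Tate local systems are de Rham}, arXiv:2612.36425.

\bibitem[SGA1]{SGA} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[KL1]{KL1} K. S. Kedlaya and R. Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque 371 (2015).

\bibitem[KL2]{KL2} K. S. Kedlaya and R. Liu, \emph{Relative $p$-adic Hodge theory, II: imperfect period rings}, arXiv:1602.06899.

\bibitem[LZ]{LZ} R. Liu and X. Zhu, \emph{Rigidity and a Riemann--Hilbert correspondence for $p$-adic local systems}, Invent. Math. 207 (2017); arXiv:1602.06282.

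\bibitem[Pe]{Pe} A. Petrov, \emph{Geometrically irreducible $p$-adic local systems are de Rham up to a twist}, Duke Math. J. 172 (2023).

\bibitem[Sch1]{Sch1} P. Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES 116 (2012).

\bibitem[Sch2]{Sch2} P. Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013); corrigendum, ibid. 4 (2016).

\bibitem[Sen]{Sen} S. Sen, \emph{Continuous cohomology and $p$-adic Galois representations}, Invent. Math. 62 (1980).

\bibitem[Sh]{Sh} K. Shimizu, \emph{Constancy of generalized Hodge--Tate weights of a local system}, Compos. Math. 154 (2018).

\bibitem[Ta]{Ta} J. Tate, \emph{$p$-divisible groups}, Proceedings of a Conference on Local Fields (Driebergen, 1966), Springer, 1967.

\bibitem[Ts]{Ts} T. Tsuji, \emph{Purity for Hodge--Tate representations}, Math. Ann. 350 (2011).

\end{thebibliography}

\end{document}
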